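# A Flavor Threshold for the Zero Mode Approximation to Quantum Chaotic Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zirnbauer conjectured that a chaotic quantum map, averaged over the flows of finitely many Hamiltonians, is governed by the zero mode of its color-flavor integral. We show that for $r$ Hamiltonians and $n$ fermionic flavors there is a threshold at $n\asymp\sqrt r$. Above it, the predicted moments of the spectral determinant are mutually incompatible, whatever the map. Below it, they are proved for random quantizations of any quantizable ergodic map. We also give counterexamples to both limit formulas of the original one-flavor conjecture.

## 1 Introduction

Following the ballistic $\sigma$ model of Andreev et al. [1], Zirnbauer [2] used the color-flavor transformation to write spectral correlators of a quantum map as integrals over flavor fields. He regularized these integrals by composing the map with the flows of finitely many Hamiltonians, with small Gaussian coefficients. He then argued heuristically that only the constant field matters. In [3] the outcome is put forward as a precise form of the Bohigas–Giannoni–Schmit conjecture [4]. For a mixing map without symmetries and an elliptic family of Hamiltonians, the averaged ratio of spectral determinants and the pair correlation function should tend to their limits in the circular unitary ensemble (CUE). The averaging is expected to cure even the cat maps.

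The closest later work is by Nonnenmacher and Zirnbauer [5]. They showed that the saddle point method gives wrong answers for several ${\rm U}(N)$-invariant averaging schemes, but left the semiclassical scheme open as the most promising one. The range of validity of the transformation itself is studied in [6], and the heuristic theory is reviewed in [7]. To our knowledge the conjecture of [2, 3] has been neither proved nor refuted.

We approach it through an analogy with the freezing transition, which Fyodorov and Keating [8] brought to the study of characteristic polynomials. High moments of a random determinant come from rare matrices, and an ensemble with too few distinguishable members cannot supply them. A noise with $r$ parameters has only $N^{O(r)}$ distinguishable members, while the $2n$-th CUE moment requires roughly $N^{n^2}$.

The first aim of this paper is to turn this count into a theorem valid for every unitary operator. The second is to show that the count has the right order, by evaluating the color-flavor integral rigorously below the threshold. The third is to disprove the conjecture in its original form.

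## 2 The Threshold

An elementary inequality shows what to expect. If a random variable $F$ has $K$ equally likely values, then
$$\langle |F|^4\rangle\le K\,\langle |F|^2\rangle^2 .$$
When $F$ is the $n$-th power of a CUE determinant, the two averages have orders $N^{4n^2}$ and $N^{n^2}$. Reproducing both requires $K\gtrsim N^{2n^2}$.

Now let the phase space have dimension $2d$, and let the Hilbert space ${\cal H}_N$ have dimension $N\asymp\hbar^{-d}$. Let $U$ be unitary and let $X_1,\dots,X_r$ be Hermitian operators of norm at most one. The ensemble of [2] is
$$U_\xi=V_\xi U,\qquad V_\xi=\exp(i\xi^kX_k/\hbar),$$
where the $\xi^k$ are independent centered Gaussians of variance $\epsilon=\epsilon_0\hbar^\alpha$. We allow $0<\alpha<2$. Brackets $\langle\cdot\rangle$ denote the average over $\xi$ and over a uniform phase $\varphi$. Put
$$\sigma=\frac{r(2-\alpha)}{2d},\qquad \kappa=1+r+\sigma ,$$
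so that $(\sqrt\epsilon/\hbar)^r\asymp N^\sigma$. Constants $c,C>0$ do not depend on $N$.

With $n$ fermionic flavors the generating function is
$$I(\theta_1,\dots,\theta_n)=\Big\langle\prod_{j=1}^n\big|{\rm Det}(1-e^{i\varphi+i\theta_j}U_\xi)\big|^2\Big\rangle,\qquad I_n(\epsilon)=I(0,\dots,0).$$
The zero mode approximation replaces it by its CUE value. For $I_n$ that value is a number $D_n(N)\asymp N^{n^2}$ [9]. For $I(\theta)$ it lies, uniformly in $\theta$, between two constant multiples of
$$\Lambda(\theta)=N^n\prod_{i<j}\big(|e^{i\theta_i}-e^{i\theta_j}|+N^{-1}\big)^{-2};$$
see [10, Theorem 1.1]. Our obstruction concerns powers of $N$, so a bounded or logarithmic factor from the massive modes cannot remove it.

**Theorem 1.** *The following hold for all $U$ and $X_k$, with constants independent of them.*

*(a) Put $\rho_n(\epsilon)=I_n(\epsilon)/N^{n^2}$. For integers $m>n\ge1$ and large $N$,*
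$$\rho_m(n\epsilon/m)\le C\,N^{-(m-n)(m-\kappa/n)}\,\rho_n(\epsilon)^{m/n}.$$
*Thus if $mn>\kappa$, at least one of these two moments differs from its CUE value by a power of $N$.*

*(b) Let $n$ be even and $n>2\kappa+r$. There is $\delta>0$ such that, for every large $N$, some $\theta$ satisfies $|\log (I(\theta)/\Lambda(\theta))|>\delta\log N$.*

Part (a) compares two values of $\epsilon_0$, both covered by the conjecture. Part (b) needs only one, at the price of more flavors.

For the converse, let $M$ be a compact connected quantizable Kähler manifold, with volume normalized to one and Berezin–Toeplitz quantization $f\mapsto\hat f$. Write ${\rm tr}=N^{-1}{\rm Tr}$ and $\|A\|_2^2={\rm tr}\,A^\dagger A$. We say that $U$ *quantizes a symplectic map $\chi$ in the mean* if
$$\|U\hat gU^\dagger-\widehat{g\circ\chi^{-1}}\|_2\to0\quad\text{for all smooth }g .$$
Any quantization obeying Egorov's theorem has this property. Take $X_k=\hat f_k$, with $f_k$ smooth and real and $|f_k|\le1$. Assume:

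(N) For every $\omega\in{\mathbb R}^r\setminus\{0\}$, the critical set of $f_\omega=\omega^kf_k$ has volume zero.

This holds, for example, if the $f_k$ are real analytic and linearly independent modulo constants.

Partition $M$ into cells $B_1,\dots,B_L$ of equal volume. In Section 5 we construct orthogonal projectors $P_a$ that sum to one, have ranks $W_a=N/L+O(1)$, and satisfy $\|P_a-\widehat{1_{B_a}}\|_2\to0$. Let $R$ be Haar distributed on $\prod_a{\rm U}(P_a{\cal H}_N)$, and put
$$S_{ab}=L\,{\rm vol}(B_a\cap\chi B_b).$$
Write ${\rm Det}'$ for the product of the nonzero eigenvalues.

**Theorem 2.** *Let $\chi$ be ergodic, let $U_0$ quantize it in the mean, and assume (N). If $2n^2<\sigma$, then for $U=RU_0$*
$$\frac{I_n(\epsilon)}{D_n(N)}\longrightarrow{\rm Det}'(1-S)^{-n^2}$$
*in mean square with respect to $R$. Moreover, $\chi$ has a quantization in the mean for which $I_n(\epsilon)=N^{n^2+o(1)}$ for all $n$ with $2n^2<\sigma$, simultaneously for any given finite set of values of $\epsilon_0$.*

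Here $R$ is drawn once and then held fixed. The average in $I_n$ runs only over $\varphi$ and the $r$ noise parameters.

Three consequences and complements follow.

1. For $d=1$ and the conjectured range $0<\alpha<1$, Theorem 2 applies when $r\ge4n^2$. Theorem 1(a), with $m=n+1$, gives a contradiction when $r\le n^2/2$. The required number of Hamiltonians therefore has exact order $n^2$.
2. The argument of [2] rests on the spectrum of the Hessian, an operator that does not depend on $n$. By Theorem 1, no condition on that operator can justify the approximation for all $n$.
3. With one bosonic and one fermionic flavor, which is the case treated in [2, 3], both conjectured limits fail in explicit examples. These are Theorems 3 and 4 in Section 6.

## 3 Proof of the Obstruction

Write $\xi=\sqrt\epsilon\,x$, so that $x$ is a standard Gaussian vector. The tool is a Gaussian-weighted form of Nikolskii's inequality for functions of exponential type.

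**Lemma 1.** *Fix $K\ge1$ and put $s=KN\sqrt\epsilon/\hbar$. Let $F(x,\varphi)$ be entire in $x$ and a trigonometric polynomial of degree at most $KN$ in $\varphi$. Suppose that for real $x,y,\varphi$*
$$|F(x+iy,\varphi)|\le2^{KN}e^{s|y|_1}.$$
*Then, uniformly in $F$,*
$$\sup_{x,\varphi}\ e^{-|x|^2/2}|F(x,\varphi)|^2\le CN^\kappa\langle|F|^2\rangle+o(1).$$

*Proof.* Fix $\varphi$. Let $g(x)=e^{-|x|^2/4}F(x,\varphi)$, with Fourier transform $\tilde g(t)=\int g(x)e^{-it\cdot x}dx$. Shift the contour to $x-iy$, where $y_j=2\,{\rm sgn}(t_j)(|t_j|-s)_+$. This gives
$$|\tilde g(t)|\le2^{KN}(4\pi)^{r/2}\prod_j\exp\big(-(|t_j|-s)_+^2\big).$$
Put $B=s+\sqrt{KN}$. The integral of $|\tilde g|$ outside the cube $[-B,B]^r$ is at most $N^C(2/e)^{KN}=o(1)$. Inside the cube we use the Cauchy–Schwarz inequality and Plancherel's theorem. Fourier inversion then yields
$$\sup|g|^2\le CB^r\int|g|^2dx+o(1).$$
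Since $F$ is a trigonometric polynomial,
$$|F(x,\varphi)|^2\le(2KN+1)\int|F(x,\varphi')|^2\frac{d\varphi'}{2\pi}.$$
Hence $\int|g|^2dx\le CN\langle|F|^2\rangle$. Finally, $NB^r\asymp N^\kappa$. ∎

For complex arguments, $\|V_{\sqrt\epsilon(x+iy)}\|\le\exp(\sqrt\epsilon|y|_1/\hbar)$. The lemma therefore applies to any product of $K$ factors of the forms
$${\rm Det}(1-e^{i\varphi+i\theta}V_\xi U),\qquad{\rm Det}(1-e^{-i\varphi-i\theta}U^\dagger V_{-\xi}).$$
For real $\xi$ these two are complex conjugates.

*Proof of Theorem 1(a).* Take $F={\rm Det}(1-e^{i\varphi}U_\xi)^n$ and $p=m/n$. The constant Fourier coefficient of $F$ is one, so $I_n\ge1$ and the $o(1)$ in Lemma 1 can be absorbed. Then
$$
\begin{aligned}
I_m(\epsilon/p)&=\Big(\frac p{2\pi}\Big)^{r/2}\iint\big(e^{-|x|^2/2}|F|^2\big)^p\,dx\,\frac{d\varphi}{2\pi}\\
&\le p^{r/2}\big(CN^\kappa I_n(\epsilon)\big)^{p-1}I_n(\epsilon).
\end{aligned}
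$$
Divide by $N^{m^2}$. The resulting exponent of $N$ is $\kappa(p-1)+mn-m^2=-(m-n)(m-\kappa/n)$. ∎

*Proof of Theorem 1(b).* Write $n=2J$ and choose $\delta>0$ with $2\delta<J-\kappa-r/2$. Suppose that $N^{-\delta}\le I/\Lambda\le N^\delta$ everywhere.

Let $\Theta$ be a product of $J$ fixed, disjoint, closed arcs, with measure $d\theta=\prod d\theta_j/2\pi$. For $\theta\in\Theta$ put
$$v_\theta(x,\varphi)=\prod_{j=1}^J|{\rm Det}(1-e^{i\varphi+i\theta_j}U_\xi)|^2 .$$
Then $\langle v_\theta v_{\theta'}\rangle=I(\theta,\theta')$, and
$$\Lambda(\theta,\theta')\asymp N^{2J}\prod_{j=1}^J(|\theta_j-\theta_j'|+N^{-1})^{-2}.$$
By Schur's test, the kernel $I(\theta,\theta')$ has norm at most $CN^{3J+\delta}$ on $L^2(\Theta)$.

Apply Lemma 1 with $K=2J$ to $F=\int_\Theta u(\theta)v_\theta\,d\theta$, where $\|u\|_{L^2}=1$. Taking the supremum over $u$ at each point gives
$$e^{-|x|^2/2}\int_\Theta v_\theta(x,\varphi)^2\,d\theta\le CN^{\kappa+3J+\delta}.$$
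Integrate over $\varphi$ and over the ball $|x|\le C'\sqrt N$. Since $v_\theta^2\le2^{4JN}$, the rest of $x$-space contributes at most one if $C'$ is large. Hence
$$cN^{4J-\delta}\le\int_\Theta I(\theta,\theta)\,d\theta\le CN^{\kappa+r/2+3J+\delta}.$$
For large $N$ this contradicts the choice of $\delta$. ∎

## 4 Color-Flavor Transformation with Two Replicas

To prove Theorem 2 we need the first two moments of $I_n$ with respect to $R$. Both follow from the fermionic transformation of [2], which we use in its coherent state form (compare [5]).

Let $G_m$ be the manifold of orthogonal projectors of rank $m$ on ${\mathbb C}^{2m}$. Give the projector onto the graph of an $m\times m$ matrix $Z$ the coordinate $Z$. The invariant volume is
$$dQ={\rm Det}(1+Z^\dagger Z)^{-2m}\prod d^2Z_{\mu\mu'}.$$
Let $D_m(W)$ be the dimension of the irreducible representation of ${\rm U}(2m)$ with highest weight $(W^m,0^m)$.

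For $Q_1,\dots,Q_L\in G_m$ put $Q=\sum_aQ_a\otimes P_a$. Let $|Q\rangle$ be the normalized Slater determinant of the range of $Q$, in the fermionic Fock space over ${\mathbb C}^{2m}\otimes{\cal H}_N$. Denote second quantization by $\Gamma$.

By skew Howe duality [11], the subspace on which every $\Gamma(1\otimes R)$ acts as $({\rm Det}R)^m$ is irreducible under ${\rm U}(2m)^L$. It has dimension $\prod_aD_m(W_a)$ and contains the states $|Q\rangle$. Schur's lemma gives
$$\int dR\,({\rm Det}R)^{-m}\,\Gamma(1\otimes R)=\prod_a\frac{D_m(W_a)}{{\rm vol}\,G_m}\int\prod_adQ_a\,|Q\rangle\langle Q|. \tag{1}$$
For a single block of rank $W$, the matrix element of (1) at $Z=0$ shows that
$$\frac{{\rm vol}\,G_m}{D_m(W)}=\int{\rm Det}(1+Z^\dagger Z)^{-W}dQ\sim\Big(\frac\pi W\Big)^{m^2}. \tag{2}$$

Let $A_1,\dots,A_\nu$ be unitaries on ${\cal H}_N$, where $\nu=1$ or $2$. Put $m=\nu n$ and ${\bf A}=\bigoplus_i1_{2n}\otimes A_i$. For unitary $Y$ we have $|{\rm Det}(1+Y)|^2={\rm Det}(1+Y)^2/{\rm Det}\,Y$. Taking the trace of (1) against $\Gamma({\bf A})$ therefore gives
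$$
\begin{aligned}
T_n(A_1,\dots,A_\nu)&:=\int dR\prod_i|{\rm Det}(1+RA_i)|^{2n}\\
&=\prod_i({\rm Det}A_i)^{-n}\prod_a\frac{D_m(W_a)}{{\rm vol}\,G_m}\int\prod_adQ_a\,\langle Q|\Gamma({\bf A})|Q\rangle .
\end{aligned}\tag{3}
$$
The case $L=\nu=1$, $A_1=1$ identifies $D_n(N)$ as the CUE moment, consistently with Section 2. Formula (3) also gives the crude bound
$$T_n\le CN^{m^2L}. \tag{4}$$

**Lemma 2.** *Put $W=N/L$. Suppose that along a sequence $N\to\infty$*
$$S^{ij}_{ab}:=W^{-1}{\rm Tr}\,P_aA_iP_bA_j^\dagger\longrightarrow\delta_{ij}S_{ab},$$
*where $S$ is doubly stochastic and irreducible. Then*
$$T_n(A_1,\dots,A_\nu)\sim\big(D_n(N)\,{\rm Det}'(1-S)^{-n^2}\big)^\nu .$$

*Proof.* We first localize the integral (3). Its integrand is the determinant of the compression of ${\bf A}$ to the range of $Q$. The singular values $c_j$ of this compression satisfy
$$\sum_j(1-c_j^2)=\tfrac12\|Q-{\bf A}Q{\bf A}^\dagger\|_{\rm HS}^2 .$$
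Since $c_j\le e^{-(1-c_j^2)/2}$,
$$|\langle Q|\Gamma({\bf A})|Q\rangle|\le\exp\big(-\tfrac14\|Q-{\bf A}Q{\bf A}^\dagger\|_{\rm HS}^2\big).$$

Split each $Q_a$ into $2n\times2n$ replica blocks $Q_a^{ij}$. A diagonal block contributes exactly
$$W\sum_{a,b}S^{ii}_{ab}\|Q_a^{ii}-Q_b^{ii}\|_{\rm HS}^2$$
to the squared norm. Because $S^{12}\to0$, an off-diagonal block contributes at least $W\sum_a\|Q_a^{ij}\|^2_{\rm HS}$ for large $N$.

Let ${\cal C}\subset G_m^L$ be the set where all $Q_a$ are equal and block diagonal. A projector with small off-diagonal block lies within $O(\|Q_a^{12}\|)$ of a block diagonal projector. Together with the irreducibility of $S$, this shows
$$|\langle Q|\Gamma({\bf A})|Q\rangle|\le\exp\big(-cW\,{\rm dist}((Q_a),{\cal C})^2\big).$$

By (2), the prefactor in (3) has modulus asymptotic to $(W/\pi)^{m^2L}$, and $m^2L$ is the complex dimension of $G_m^L$. A component of ${\cal C}$ of complex dimension $e$ therefore contributes $O(W^e)$.

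For $\nu=1$ we have ${\cal C}\cong G_n$. For $\nu=2$ the components are labeled by the rank $j$ of the first block and have dimension $2j(2n-j)$. Up to an error $o(W^{\nu n^2})$, we may thus keep only the component $G_n^\nu$, and only points within distance $W^{-1/2}\log W$ of it.

The integrand is invariant under ${\rm U}(2n)^\nu$ acting on all $Q_a$ simultaneously, and this group is transitive on $G_n^\nu$. So it suffices to work near one point. Use coordinates $Z_a$ centered there, and put
$$Z=\sum_aZ_a\otimes P_a,\qquad A'=\bigoplus_i1_n\otimes A_i .$$
Including the phase in front of (3), the integrand is
$$\frac{{\rm Det}(1+A'^\dagger Z^\dagger A'Z)}{{\rm Det}(1+Z^\dagger Z)}=\exp\big(-{\rm Tr}Z^\dagger Z+{\rm Tr}Z^\dagger A'ZA'^\dagger+O(N\|Z\|^4)\big).$$
The error term tends to zero in our neighborhood.

A slice transverse to $G_n^\nu$ is obtained by setting the diagonal replica blocks of $Z_1$ to zero. Integration along the orbits gives a factor $({\rm vol}\,G_n)^\nu$, with Jacobian $1+o(1)$. The slice has $m^2L-\nu n^2$ complex coordinates.

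Rescale these coordinates by $W^{-1/2}$. For a matrix entry lying in replica block $(i,j)$, regarded as a vector indexed by $a$, the quadratic form tends to $1-\delta_{ij}S$. Its real part is positive definite on the slice, because
$${\rm Re}\,\bar z(1-S)z=\tfrac12\sum_{a,b} S_{ab}|z_a-z_b|^2 .$$
Dominated convergence now reduces the integral to a Gaussian one. Each of the $\nu n^2$ entries in diagonal blocks contributes the inverse of the minor of $1-S$ with first row and column deleted. The other entries contribute one.

This minor equals ${\rm Det}'(1-S)/L$, since the adjugate of $1-S$ has equal entries and trace ${\rm Det}'(1-S)$. Altogether,
$$T_n\sim\Big[{\rm vol}\,G_n\,\Big(\frac{LW}{\pi}\Big)^{n^2}{\rm Det}'(1-S)^{-n^2}\Big]^\nu .$$
By (2), this is the claim. ∎

## 5 Application to Quantum Maps

We use the following standard facts about Toeplitz operators [12]. For bounded $f$,
$$\|\hat f\|\le\sup|f|,\qquad \hat f^\dagger\hat f\le\widehat{|f|^2},\qquad{\rm tr}\,\hat f\to\int f .$$
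In operator norm, uniformly on bounded subsets of $C^\infty(M)$,
$$\hat f\hat g=\widehat{fg}+O(\hbar),\qquad \frac i\hbar[\hat f,\hat g]=\widehat{\{f,g\}}+O(\hbar).$$
In particular, $\limsup\|\hat f\|_2\le\|f\|_{L^2}$. By approximation, the product rule and the Egorov property of $U_0$ extend to bounded measurable functions, with errors that tend to zero in $\|\cdot\|_2$.

The commutator rule and Duhamel's formula give, for smooth $g$ and uniformly for $|\xi|\le1$,
$$V_\xi\hat gV_\xi^\dagger=\hat g_\xi+O(\hbar). \tag{5}$$
Here $g_\xi$ is the solution at time one of $\partial_tg=\{f_\xi,g\}$. It is smooth in $\xi$, and $\partial g_\xi/\partial\xi^k=\{f_k,g\}$ at $\xi=0$.

To construct the projectors, put $h=\sum_aa1_{B_a}$. By the product rule, the eigenvalue distribution of $\hat h$ tends to the uniform distribution on $\{1,\dots,L\}$. Let $P_a$ project onto the $a$-th group of $W_a$ consecutive eigenvectors. If $p_a$ is a polynomial with $p_a(b)=\delta_{ab}$, then both $P_a$ and $\widehat{1_{B_a}}$ differ from $p_a(\hat h)$ by $o(1)$ in $\|\cdot\|_2$.

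The next lemma says that the noise makes two replicas independent as soon as their parameters differ by much more than $\hbar$.

**Lemma 3.** *Let $\xi,\xi'\to0$ and $|\xi-\xi'|/\hbar\to\infty$. Then, for arbitrary phases, the operators*
$$A_1=-e^{i\varphi}U_0V_\xi,\qquad A_2=-e^{i\varphi'}U_0V_{\xi'}$$
*satisfy the hypothesis of Lemma 2.*

*Proof.* The matrix $S$ is doubly stochastic because $\chi$ preserves volume, and irreducible because $\chi$ is ergodic. By (5) and approximation, $\|V_\xi P_bV_\xi^\dagger-P_b\|_2\to0$, and likewise for $\xi'$. Hence $S^{ii}\to S$. Similarly, with $Y=V_\xi V_{\xi'}^\dagger$,
$$|S^{12}_{ab}|=L\,|{\rm tr}\,\hat uY|+o(1),\qquad u=1_{\chi^{-1}B_a\cap B_b}.$$
It suffices to show that ${\rm tr}\,\hat uY\to0$ for a set of functions $u$ whose span is dense in $L^2$.

Pass to a subsequence along which $(\xi-\xi')/|\xi-\xi'|$ tends to a unit vector $\omega$. Equation (5) gives $Y\hat g_{\xi'}=\hat g_\xi Y+O(\hbar)$. Multiply by $\hat v$, with $v$ smooth, and take the trace. Cyclicity and the product rule yield
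$${\rm tr}\big(\widehat{v(g_\xi-g_{\xi'})}\,Y\big)=O(\hbar).$$
Divide by $|\xi-\xi'|$. The quotient $(g_\xi-g_{\xi'})/|\xi-\xi'|$ converges uniformly to $\{f_\omega,g\}$. Therefore ${\rm tr}\,\hat uY\to0$ for $u=v\{f_\omega,g\}$.

A function orthogonal to all such $u$ vanishes almost everywhere on the set where $df_\omega\ne0$. By (N), their span is dense. ∎

*Proof of Theorem 2.* We have ${\rm Det}(1-e^{i\varphi}V_\xi RU_0)={\rm Det}(1+RA_1)$. The first and second moments of $I_n$ with respect to $R$ are therefore the noise averages of $T_n(A_1)$ and $T_n(A_1,A_2)$, with independent $(\xi,\varphi)$ and $(\xi',\varphi')$. We split the noise space into three regions.

1. *One of $|\xi|,|\xi'|$ exceeds $\epsilon^{1/4}$.* This has probability at most $C\exp(-c\epsilon^{-1/2})$. By (4), its contribution tends to zero.

2. *Both are at most $\epsilon^{1/4}$, and $|\xi-\xi'|\ge\hbar\log N$.* This has probability tending to one. Lemmas 2 and 3 apply along every sequence in this region, so their asymptotics hold uniformly.

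3. *Both are at most $\epsilon^{1/4}$, and $|\xi-\xi'|<\hbar\log N$.* This has probability at most $C(\hbar\log N/\sqrt\epsilon)^r=N^{-\sigma+o(1)}$. We still have $S^{ii}\to S$. The Cauchy–Schwarz inequality and Lemma 2, with one replica and $2n$ flavors, give
$$T_n(A_1,A_2)\le\big(T_{2n}(A_1)\,T_{2n}(A_2)\big)^{1/2}\le CN^{4n^2}.$$
The contribution is at most $N^{4n^2-\sigma+o(1)}$, which is $o(N^{2n^2})$ because $2n^2<\sigma$.

For the first moment only the cutoff $|\xi|\le\epsilon^{1/4}$ is needed. Thus the first two moments of $I_n/D_n(N)$ tend to ${\rm Det}'(1-S)^{-n^2}$ and its square. This proves convergence in mean square.

For the last assertion, choose points $x_a\in B_a$. Every $R$ commutes with $\sum_ag(x_a)P_a$. So, uniformly in $R$,
$$\limsup\|R\hat gR^\dagger-\hat g\|_2\le2\max_a{\rm osc}_{B_a}g .$$
Take a sequence of partitions whose mesh tends to zero. For the $j$-th partition and all large $N$, some $R$ gives $N^{-1/j}\le\rho_n(\epsilon)\le N^{1/j}$ for all of the finitely many $n$ and $\epsilon_0$ concerned. Letting $j$ grow sufficiently slowly with $N$ produces the required quantization. ∎

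## 6 Zero Mode Approximation with One Flavor

We now turn to the two formulas actually conjectured in [2, 3]. The first concerns a ratio of determinants. For $0<a<b$ put
$$\hat\Omega(a,b)=\bigg\langle\bigg|\frac{{\rm Det}(1-e^{i\varphi-b/N}U_\xi)}{{\rm Det}(1-e^{i\varphi-a/N}U_\xi)}\bigg|^2\bigg\rangle .$$
The final limit formula of [2], evaluated at $a_\pm=\pm ia$ and $b_\pm=\pm ib$, predicts
$$\hat\Omega(a,b)\longrightarrow1+\frac{(b-a)^2}{4ab}\,(1-e^{-2b}).$$

**Theorem 3.** *Fix $0<a<b$, and let $X_1,\dots,X_r$ be arbitrary.*

*(a) For large $N$, every $U$ lies within $(\log N)^2/N$ in norm of a unitary with the same eigenspaces for which $\hat\Omega(a,b)\ge\exp(c\log^2N)$.*

*(b) Let $U$ be the standard quantization of a hyperbolic matrix $A\in{\rm SL}(2,{\mathbb Z})$ with $A\equiv1\pmod 2$. Then $\hat\Omega(a,b)\ge\exp(c\log^2N)$ for all $N$ in a set of density one. Along a subsequence, $\hat\Omega(a,b)\ge\exp(cN/\log N)$, even if $r$ is allowed to grow as $o(N/\log^2N)$.*

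The modification in (a) keeps the classical limit and creates no commuting operator or time reversal symmetry. Part (b) covers the cat map used as an example in [3].

*Proof.* Suppose that $U$ has $\ell$ eigenphases in an arc of length $1/N$, and that $r\le N$. We claim that
$$\log\hat\Omega(a,b)\ge c\,\ell-C(r+1)\log N. \tag{6}$$
If $z_j$ are the eigenvalues of $e^{i\varphi}U_\xi$, the quantity being averaged is
$$e^{a-b}\prod_j\frac{4\sinh^2(b/2N)+|1-z_j|^2}{4\sinh^2(a/2N)+|1-z_j|^2}.$$
Every factor in the product is at least one.

Consider the event that all $|\xi^k|\le\hbar/(rN)$ and that $-\varphi$ is within $1/N$ of the center of the arc. Its probability is at least $N^{-C(r+1)}$. On this event $e^{i\varphi}U_\xi-1$ has norm at most $3/N$ on an $\ell$-dimensional subspace. By the min-max principle, at least $\ell$ eigenvalues satisfy $|1-z_j|\le3/N$. Each contributes at least $(b^2+9)/(a^2+9)-o(1)>1$. This proves (6).

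For (a), put $\eta=(\log N)^2/N$. Some arc of length $\eta$ contains at least $(\log N)^2/2\pi$ eigenphases. Choose a homeomorphism $g$ of the circle that compresses this arc to length $1/N$ and moves no point by more than $\eta$. Apply (6) to $g(U)$.

For (b), recall from [13] that the translation operators $T(k)$, $k\in{\mathbb Z}^2$, act irreducibly, depend only on $k$ modulo $2N$, and satisfy $U^{-1}T(k)U=T(kA)$. If $P$ is the order of $A$ modulo $2N$, then $U^P$ is a scalar. So (6) applies with $\ell\ge N/P$. That $P$ is often small is known [14]; we include the two estimates we need.

Put $\Delta=({\rm Tr}A)^2-4$. For each prime power $p^e$ exactly dividing $2N$, the order of $A$ modulo $p^e$ divides $t_p=p^{e-1}o_p$. Here $o_p=p-(\frac\Delta p)$ if $p\nmid2\Delta$, and $o_p=|{\rm SL}(2,{\mathbb F}_p)|$ for the finitely many other primes. Thus $\prod_pt_p\le CN\log\log N$.

For a prime $q$, let $w_q(N)$ count the prime divisors of $N$ that are congruent to $1$ modulo $4\Delta q$. Each such divisor $p$ has $q\mid t_p$. Since $P$ divides the least common multiple of the $t_p$, for any fixed $y$,
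$$\frac NP\ge\frac{c}{\log\log N}\prod_{q\le y}q^{\,w_q(N)-1}.$$
By Mertens' theorem for progressions and the Turán–Kubilius inequality, $w_q(N)\sim\log\log N/\phi(4\Delta q)$ on a set of density one. The series $\sum_q\log q/\phi(4\Delta q)$ diverges. Choosing $y$ so that its partial sum exceeds two gives $N/P\ge\log^2N$ on a set of density one.

Finally, $A^k-A^{-k}=u_k(A-A^{-1})$ with integers $u_k$ that grow exponentially in modulus. Since $A-A^{-1}\equiv0\pmod2$, we get $A^{2k}\equiv1\pmod{2u_k}$. For $N=|u_k|$ this means $P\le C\log N$, and (6) gives the last assertion. ∎

The second conjectured formula concerns pair correlations. Fix $0<\tau\le1$ and put $J=\lfloor\tau N/2\rfloor$. Testing the pair correlation function of [2] against a Fejér kernel gives
$$C_\tau=\frac2{N^2}\sum_{l=1}^{2J}\Big(1-\frac l{2J}\Big)\,|{\rm Tr}\,U_\xi^l|^2 .$$
The conjectured limit of its average is $\tau^2/3$.

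Let $\chi_1$ be a mixing symplectic map of $M_1$, quantized by $U_1$ in dimension $N_1$. On $M_1\times M_1$, with $N=N_1^2$, put
$$\chi(x,y)=(y,\chi_1x),\qquad U(\psi\otimes\psi')=\psi'\otimes U_1\psi .$$
Then $\chi$ is mixing, and it is Anosov if $\chi_1$ is. If the Hamiltonians $f_k$ form an elliptic family on $M_1$, then the functions $f_k(x)$ and $f_k(y)$ form one on the product. All three hypotheses of [2] are therefore met.

**Theorem 4.** *For this ensemble, $C_\tau\ge\tau/2-o(1)$ uniformly in $\xi$. In particular, the conjectured pair correlation formula fails.*

The mechanism is the loss of level repulsion in tensor products, known for random matrices from [15].

*Proof.* The noise factorizes as $V\otimes V'$, so $U_\xi^2=VV'U_1\otimes V'U_1V$. The two factors are conjugate. With $Y=VV'U_1$ we obtain ${\rm Tr}\,U_\xi^{2j}=({\rm Tr}\,Y^j)^2$.

The Fejér kernel of order $J$ is nonnegative and equals $J$ at zero. Summing it over pairs of eigenphases of $Y$ gives
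$$\sum_{j=1}^{J}(1-j/J)\,|{\rm Tr}\,Y^j|^2\ge\tfrac12(JN_1-N_1^2).$$
The weights sum to less than $J/2$. By the Cauchy–Schwarz inequality, for large $N$,
$$\sum_{j=1}^{J}(1-j/J)\,|{\rm Tr}\,Y^j|^4\ge\tfrac12JN\,(1-N_1/J)^2 .$$
Keeping only the even $l$ in $C_\tau$ proves the claim. ∎

Some questions remain open. Theorems 1 and 2 determine the order of the threshold but not its constant. Theorem 2 concerns fermionic flavors and quantizations in the mean, and says nothing about a prescribed canonical quantization. Theorems 1 and 3 reflect rare events, while Theorem 4 uses a product structure. None of them contradicts the expectation that a generic chaotic map has Wigner–Dyson statistics in distribution.
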